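# The Linear Algebra of the Gale Transform

Claude

*Autonomous unpublished manuscript*

> Eisenbud and Popescu characterized the arithmetically Gorenstein schemes of degree $2r+2$ in $\mathbf P^r$ as the self-associated schemes that fail by exactly one to impose independent conditions on quadrics. We derive this theorem, for arbitrary finite schemes and in every characteristic, from the socle definition of a Gorenstein ring and one identity about orthogonal complements. The proof uses no canonical module, free resolution or Cayley–Bacharach theorem. It also shows that their companion criterion, in terms of the $d$-th Veronese embedding, is correct for $d\le 2$, and we give a counterexample for $d=3$. The same language yields short proofs of their results on containment in scrolls and on determinantal schemes.

**Contents**

I. Self-association and the Gorenstein Property

- Section 1: History
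- Section 2: The Affine Definitions
- Section 3: Self-associated Schemes and Self-orthogonal Flags
- Section 4: The Gale Transform and Veronese Embeddings

II. Other Uses of Frobenius Forms

- Section 5: Castelnuovo's Theorem and Scrolls
- Section 6: Determinantal Schemes

Let $\Gamma$ be a set of $2r+2$ points that spans $\mathbf P^r$ and lies in an affine chart. It is *self-associated*, or equal to its own Gale transform, if its points can be given nonzero weights $c_p$ such that
$$\sum_{p\in\Gamma}c_p\,q(p)=0$$
for every polynomial $q$ of degree at most 2. Such a set imposes at most $2r+1$ conditions on quadrics. Three examples show how the exact number bears on the homogeneous coordinate ring $S_\Gamma$.

*a)* $r=1$: The four roots of a separable quartic $f$ are self-associated, with weights $1/f'(p)$. They impose 3 conditions on quadrics, and $S_\Gamma$ is Gorenstein.

*b)* $r=2$: Six points on a smooth conic are self-associated. They impose 5 conditions, and again $S_\Gamma$ is Gorenstein.

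*c)* $r=3$: Take four points on each of two skew lines, with the weights from *a)*. This set is self-associated, but it imposes only 6 conditions, and $S_\Gamma$ is not Gorenstein.

Theorem 7.3 of Eisenbud–Popescu [1998] says that this pattern holds in general, for non-reduced schemes as well. Their paper does not designate a main theorem. We give that role to this one, which is central to the second half of their paper and is quoted under their names in later work. Our object is a simpler proof of it, stated below as Theorem 3.1.

The idea is to filter the functions on $\Gamma$ by degree, obtaining a flag $0\subset k\subset V\subset V^2\subset\cdots$. The Gorenstein property says that the flag contains a hyperplane, and that dividing this hyperplane repeatedly by $V$ moves down the flag one step at a time. But the successive quotients are just the orthogonal complements of $V,V^2,\dots$. So $S_\Gamma$ is Gorenstein iff the flag is its own orthogonal, and in degree $2r+2$ this is the theorem.

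Section 1 compares the argument with earlier ones. Sections 2 and 3 contain the complete proof. In Section 4 we recover the valid part of Theorem 7.2 of Eisenbud–Popescu, and exhibit 20 points in $\mathbf P^3$ for which the general statement fails.

Part II is not needed for the main theorem. It treats two other principal results of their paper, Theorems 4.5 *a)* and 6.1. We leave aside their generalized Goppa theorem, whose proof is already only a few lines long. All such numbers refer to the arXiv version of July 1998.

## 1 History

Self-associated sets were studied by Castelnuovo [1889] and by Coble [1929], who related them to the failure to impose independent conditions on quadrics. Dolgachev and Ortland [1988] proved the two conditions equivalent for stable sets. On the algebraic side, Davis, Geramita and Orecchia [1985] showed that a set of points is arithmetically Gorenstein iff it has the Cayley–Bacharach property and a symmetric $h$-vector. Kreuzer [1992] extended this to schemes.

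Eisenbud and Popescu [1998] defined the Gale transform for schemes and joined the two subjects. Their proof of Theorem 7.3 identifies Gale transforms with graded pieces of the canonical module $\omega_\Gamma$, by local duality. One direction then uses the symmetry of the free resolution. The other uses $\operatorname{Ext}^1(k,\omega_\Gamma)$ to extend a map from a truncation of $S_\Gamma(2)$ to $\omega_\Gamma$, and a separate argument about cubics to show that the extension is onto.

They point out a second route, through Kreuzer's theorem. The shortest proof of that theorem known to us is in Hartshorne–Sabadini–Schlesinger [2006, Proposition 4.1]. It uses the Hilbert function of $\omega_\Gamma$ and the canonical modules of the subschemes of $\Gamma$. To reach Theorem 7.3 from it, one also needs the symmetry of Gorenstein $h$-vectors and a translation between the Cayley–Bacharach property and self-association.

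For reduced sets the subject has recently returned in coding theory. Kreuzer [2025] works with the canonical module. Rodríguez-Pajares, Ruano and Salizzoni [2025] count the conditions on quadrics by elementary means, and then quote Theorem 7.3.

Our ingredients are familiar. The degree filtration and its associated graded ring are used in this setting by Kreuzer, Long and Robbiano [2018]. Identity (1) below is standard for Frobenius algebras and for products of codes; see Randriambololona [2015]. As a statement, Proposition 3.2 is a form of the theorem of Davis–Geramita–Orecchia and Kreuzer. Its "only if" part is essentially Corollary 2.6 of Eisenbud–Popescu, and self-orthogonal flags of codes occur in López–Soprunov–Villarreal [2020].

What we add is the observation that (1) converts the definition of a Gorenstein ring directly into Proposition 3.2, in both directions. This removes the graded duality theory and the study of subschemes on which the two routes above depend.

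## 2 The Affine Definitions

We work over an algebraically closed field $k$. Let $\Gamma=\operatorname{Spec}A$ be a finite scheme. For subspaces $U,U'\subset A$, write $UU'$ for the span of the products, and set
$$(U:U')=\{a\in A\mid aU'\subset U\}.$$
Given a linear form $\phi:A\to k$, set $U^\perp=\{a\in A\mid \phi(aU)=0\}$. In particular $k^\perp=\ker\phi$. For every $\phi$ we have
$$(U^\perp:U')=(UU')^\perp, \tag{1}$$
since each side consists of those $a$ with $\phi(aUU')=0$.

We call $\phi$ a *Frobenius form* if $A^\perp=0$, that is, if the pairing $\phi(ab)$ is nonsingular. In that case $\dim U^\perp=\deg\Gamma-\dim U$ and $U^{\perp\perp}=U$.

**Definition 2.1** *A linear series $U'\subset A$ is the Gale transform of $U\subset A$ if $U'=U^\perp$ for some Frobenius form.*

This is the definition of Eisenbud–Popescu with the line bundles trivialized. Indeed, they take the annihilator of $U$ in $H^0(K_\Gamma)=A^*=\operatorname{Hom}_k(A,k)$. The $A$-module isomorphisms $A\to A^*$ are exactly the maps $a\mapsto a\phi$ with $\phi$ a Frobenius form, and such a map carries $U^\perp$ onto that annihilator. In particular, a Frobenius form exists iff $\Gamma$ is (locally) Gorenstein.

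Now suppose that $\Gamma\subset\mathbf P^r$, $r\ge1$, is *nondegenerate*, that is, contained in no hyperplane. Choose coordinates so that $x_0=0$ misses $\Gamma$, and set $x_0=1$. The space
$$V=\langle 1,x_1,\dots,x_r\rangle\subset A$$
has dimension $r+1$ and generates $A$ as an algebra. The scheme $\Gamma$ is *self-associated* if $V=V^\perp$ for some Frobenius form.

Put $V^0=k$, and $V^i=0$ for $i<0$. The number of conditions that $\Gamma$ imposes on forms of degree $i$ is $\dim V^i$. If $V^i=V^{i+1}$ with $i\ge0$, then $V^i$ is an ideal containing 1. Thus the powers of $V$ form a strictly increasing flag
$$0=V^{-1}\subsetneq V^0\subsetneq V^1\subsetneq\dots\subsetneq V^e=A. \tag{2}$$
We keep the letter $e$ for its last index.

The scheme is *arithmetically Gorenstein* if $S_\Gamma$ is a Gorenstein ring. This means that the quotient of $S_\Gamma$ by one, or equivalently any, linear nonzerodivisor has a one-dimensional socle (Bruns–Herzog [1993], Chapter 3). In terms of the flag it reads as follows.

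**Lemma 2.2** *$\Gamma$ is arithmetically Gorenstein iff $V^{e-1}$ is a hyperplane in $A$ and $(V^i:V)=V^{i-1}$ for $0\le i<e$.*

*Proof.* Setting $x_0=1$ identifies $(S_\Gamma)_i$ with $V^i$, and multiplication by $x_0$ with the inclusion $V^i\subset V^{i+1}$. So $x_0$ is a nonzerodivisor and
$$S_\Gamma/(x_0)=\bigoplus_{i=0}^eV^i/V^{i-1}.$$
The class of $a\in V^i$ lies in the socle iff $aV\subset V^i$. As $1\in V$, we have $(V^i:V)\subset V^i$, so the socle in degree $i$ is $(V^i:V)/V^{i-1}$. In degree $e$ this is $A/V^{e-1}\neq0$. The socle is one-dimensional iff this piece is one-dimensional and the others vanish. ∎

## 3 Self-associated Schemes and Self-orthogonal Flags

Here is the main theorem. The scheme is not assumed to be reduced, or even Gorenstein.

**Theorem 3.1** (Eisenbud–Popescu, Theorem 7.3) *For a nondegenerate finite scheme $\Gamma\subset\mathbf P^r$ of degree $2r+2$, the following are equivalent:*

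*a) $\Gamma$ is arithmetically Gorenstein.*

*b) $\Gamma$ is self-associated and imposes exactly $2r+1$ conditions on quadrics.*

We obtain it from a criterion that holds in every degree.

**Proposition 3.2** *A nondegenerate finite scheme $\Gamma\subset\mathbf P^r$ is arithmetically Gorenstein iff its flag is self-orthogonal, that is, iff for some Frobenius form*
$$(V^j)^\perp=V^{e-1-j}\qquad\text{for }0\le j\le e. \tag{3}$$

*Proof.* Either condition requires $V^{e-1}$ to be a hyperplane, and the case $j=0$ of (3) says that $\ker\phi=V^{e-1}$. So let $\phi$ be a linear form with this kernel. If (3) holds for some $j<e$, then (1) gives
$$(V^{j+1})^\perp=((V^j)^\perp:V)=(V^{e-1-j}:V).$$
Hence (3) holds for $j+1$ iff $(V^i:V)=V^{i-1}$ for $i=e-1-j$. By induction, the equalities (3) are together equivalent to those of Lemma 2.2. The last of them, for $j=e$, reads $A^\perp=0$, so they force $\phi$ to be a Frobenius form. ∎

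*Proof of Theorem 3.1.* $a)\Rightarrow b)$: By (3), the space $V^{e-2}=V^\perp$ has dimension $(2r+2)-(r+1)=\dim V$. The flag is strictly increasing, so $e=3$. Thus $V^\perp=V$, and $V^2=k^\perp$ has dimension $2r+1$.

$b)\Rightarrow a)$: From $V=V^\perp$ we get $V^2\subset k^\perp$, and both spaces have dimension $2r+1$. The flag (2) is therefore
$$0\subset k\subset V=V^\perp\subset k^\perp\subset A,$$
which is self-orthogonal. ∎

**Remark 3.3** The hypothesis on $k$ served only to find a hyperplane missing $\Gamma$. The proof is thus valid as it stands over every infinite field.

We have not needed the geometric test for self-association, Theorem 7.1 of Eisenbud–Popescu. For completeness we give their argument in the present notation.

**Proposition 3.4** *For a nondegenerate Gorenstein scheme $\Gamma\subset\mathbf P^r$, finite of degree $2r+2$, the following are equivalent:*

*a) $\Gamma$ is self-associated.*

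*b) Passing from $\Gamma$ to a subscheme of degree $2r+1$ never lowers the number of conditions imposed on quadrics.*

*c) Some Frobenius form vanishes on $V^2$.*

*Proof.* Condition *c)* says that $V\subset V^\perp$, which is *a)* by dimension. The subschemes in *b)* are defined by the minimal ideals of $A$. These are lines, one for each point of $\Gamma$, and *b)* says that none of them lies in $V^2$. As $k$ is infinite, this holds iff some $\phi$ vanishes on $V^2$ but on no minimal ideal. That is condition *c)*, because $A^\perp$ is the largest ideal in $\ker\phi$. ∎

## 4 The Gale Transform and Veronese Embeddings

Theorem 7.2 of Eisenbud–Popescu asserts that a nondegenerate finite Gorenstein scheme is arithmetically Gorenstein iff it satisfies the following condition for some $d\ge 0$:

$(*_d)$ The module $\omega_\Gamma$ is generated in degrees $\le-1$, and the Gale transform of $V$ is the Veronese series $V^d$.

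We shall see that $(*_d)$ amounts to (3) at the two ends of the flag. This suffices when the flag is short.

**Theorem 4.1** *Let $\Gamma\subset\mathbf P^r$ be a nondegenerate finite Gorenstein scheme of degree at least $r+2$.*

*a) If $\Gamma$ is arithmetically Gorenstein, then it satisfies $(*_{e-2})$.*

*b) If $\Gamma$ satisfies $(*_d)$ with $0\le d\le2$, then it is arithmetically Gorenstein.*

*In degree $2r+2$, therefore, the arithmetically Gorenstein schemes are exactly the self-associated schemes whose canonical module is generated in degrees $\le-1$.*

*Proof.* We first translate the condition on $\omega_\Gamma$. By local duality (Bruns–Herzog [1993], Theorem 3.6.19), $\omega_\Gamma$ is the graded dual of
$$H^1_{\mathfrak m}(S_\Gamma)=S_\Gamma[x_0^{-1}]/S_\Gamma=\bigoplus_{i\in\mathbf Z}A/V^i.$$
Any Frobenius form thus identifies $(\omega_\Gamma)_{-i}$ with $(V^i)^\perp$, and linear forms act by multiplication in $A$. The pieces of degrees $-1,0,1,2,\dots$ are $V^\perp,k^\perp,A,A,\dots$. By (1) we have $(k^\perp V)^\perp=(k:V)=0$, so $Vk^\perp=A$. Hence $\omega_\Gamma$ is generated in degrees $\le-1$ iff $VV^\perp=k^\perp$. Condition $(*_d)$ therefore says that, for some Frobenius form,
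$$V^\perp=V^d\quad\text{and}\quad k^\perp=V^{d+1}. \tag{4}$$

The hypothesis on the degree gives $e\ge2$, so *a)* follows from the cases $j=0,1$ of (3). Conversely, (4) gives $e=d+2$ and the cases $j=0,1$ of (3). Taking orthogonals gives the cases $j=d+1,d$, and the case $j=d+2$ holds for every Frobenius form. When $d\le2$ no other case remains, which proves *b)*. The last assertion follows from *a)*, Theorem 3.1, and *b)* with $d=1$. ∎

For $d=3$ the case $j=2$ is missing, and it can fail.

**Example 4.2** Let $L\subset\mathbf Z^2$ be the lattice spanned by $(4,2)$ and $(2,-4)$, which has index 20. Let $A$ be the group algebra of $G=\mathbf Z^2/L$, so that
$$A=k[x,y]/(x^4y^2-1,\;x^2-y^4),$$
and embed $\Gamma=\operatorname{Spec}A$ in $\mathbf P^3$ by $V=\langle1,x,y,xy\rangle$. In characteristic other than 2 and 5, this is the set of 20 points $(1:x:y:xy)$ with $y^{10}=1$ and $x=\pm y^2$.

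The image of the square $\{0,\dots,i\}^2$ in $G$ is a basis of $V^i$. The two generators of $L$ are orthogonal and have squared length 20. Apart from these and their negatives, every nonzero vector of $L$ has squared length at least 40. Thus for $i\le3$ no two points of the square are congruent. For $i=4$ the only congruences are the six disjoint pairs
$$(0,j)\sim(4,j+2),\qquad(j,4)\sim(j+2,0),\qquad j=0,1,2.$$
The flag (2) therefore has dimensions
$$0,\ 1,\ 4,\ 9,\ 16,\ 19,\ 20.$$

Let $\phi$ be the coefficient of the one element of $G$ outside $V^4$. In the basis $G$ the pairing $\phi(ab)$ has a permutation matrix, so $\phi$ is a Frobenius form. We have $k^\perp=V^4$, whence $V^3\subset V^\perp$, and both of these last spaces have dimension 16. So (4) holds, and $\Gamma$ satisfies $(*_3)$.

But the flag has a term of dimension 9 and none of dimension 11, so $\Gamma$ is not arithmetically Gorenstein. Indeed, its $h$-vector $(1,3,5,7,3,1)$ is not symmetric.

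The step that fails in the original argument is the passage from an isomorphism of truncations to an isomorphism of modules. Here $\omega_\Gamma$ and $S_\Gamma(4)$ agree in degrees $\ge-1$, but in degree $-2$ they have dimensions 11 and 9. The original proof of Theorem 7.3 uses only the valid direction of Theorem 7.2.

## 5 Castelnuovo's Theorem and Scrolls

A finite scheme $\Gamma\subset\mathbf P^r$ is in *linearly general position* if it meets every $m$-plane, $m<r$, in degree at most $m+1$. The next statement is the case to which Eisenbud and Popescu reduce their Theorem 4.5 *a)*. For $s=1$ it gives Castelnuovo's rational normal curve through $r+3$ points.

**Theorem 5.1** *Let $1\le s<r$. A finite Gorenstein scheme $\Gamma\subset\mathbf P^r$ of degree $r+s+2$ in linearly general position is contained in a rational normal scroll of dimension $s$, possibly a cone.*

As in their proof, the scroll comes from a pencil in the Gale transform. Identity (1) replaces their use of Goppa duality and of a specialization lemma. We do not reprove their smoothness statement, part *b)*.

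We use the standard description of scrolls (Eisenbud [2005], Section 6B and Appendix A2H). If $M$ is a $2\times n$ matrix of linear forms with $\alpha M\beta\ne0$ for all nonzero $\alpha\in k^2$ and $\beta\in k^n$, then its $2\times2$ minors define a rational normal scroll of codimension $n-1$, possibly a cone.

*Proof.* Fix a Frobenius form and put $W=V^\perp$, a space of dimension $s+1$. We claim that $vw\neq0$ for all nonzero $v\in V$ and $w\in W$. By general position, the subscheme of $\Gamma$ cut out by $v$ imposes independent conditions on linear forms, so $V+vA=A$. If $vw=0$, then $w$ is orthogonal to both summands, and hence is zero. This proves the claim.

No maximal ideal $\mathfrak n$ of $A$ contains $W$, for otherwise $\mathfrak n^\perp$ would be a nonzero subspace of $V$ killed by $W$. As $k$ is infinite, $W$ contains a unit $p_0$. Extend it to a pencil $P=\langle p_0,p_1\rangle\subset W$. Both $p_0W$ and $p_1W$ contain $p_0p_1\neq0$, so $\dim WP\le2s+1$. By (1),
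$$\dim\,(V:P)=\dim\,(WP)^\perp\ge r-s+1.$$

Choose independent elements $u_0,\dots,u_{r-s}$ of $(V:P)$. The matrix $(p_iu_j)$ has entries in $V$, so it is a matrix of linear forms, and its minors vanish on $\Gamma$. For nonzero $p\in P$ and $u\in(V:P)$, the claim gives $p\cdot(p_0u)\ne0$, so $pu\ne0$. Thus the minors define a scroll of codimension $r-s$. ∎

## 6 Determinantal Schemes

Let $r,s\ge1$, and let $f=(f_1,\dots,f_{r+s})$ be a column of bilinear forms in $x_0,\dots,x_r$ and $y_0,\dots,y_s$. Define $X\subset\mathbf P^r$ by the maximal minors of $(\partial f_l/\partial y_j)$, and $Y\subset\mathbf P^s$ by those of $(\partial f_l/\partial x_i)$.

**Theorem 6.1** (Eisenbud–Popescu, Theorem 6.1) *Suppose that $X$ and $Y$ are finite. Then they are naturally isomorphic Gorenstein schemes, and the forms of degree $r-1$ on $Y$ give the Gale transform of the forms of degree $s-1$ on $X$.*

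We identify $X$ with $Y$ through their incidence scheme, as in the original proof. In place of Eagon–Northcott complexes and adjoint presentations of canonical modules, we then construct the Frobenius form from one determinant. This is the classical Bezoutian construction; see Scheja–Storch [1975].

We need the following lemma of Wiebe [1969]. Let $z_1,\dots,z_n$ be a regular system of parameters in a regular local ring $R$, and let $g_i=\sum_j c_{ij}z_j$, $1\le i\le n$, be a system of parameters. Then $\det(c_{ij})$ is nonzero in $R/(g_1,\dots,g_n)$.

*Proof.* Let $\Gamma\subset\mathbf P^r\times\mathbf P^s$ be the zero scheme of $f$. Its points lie in $X\times Y$, so it is finite, of degree $\binom{r+s}{r}$ by Bézout's theorem.

The fiber of $\Gamma$ over a point of $\mathbf P^r$ is the projectivized kernel of $(\partial f_l/\partial y_j)$. So this matrix has rank exactly $s$ at each point of $X$. Near such a point, row and column operations reduce it to the direct sum of an $s\times s$ identity matrix and a column $(g_1,\dots,g_r)$. There $X$ is defined by $g=0$, while $\Gamma$ is defined in the new fiber coordinates by $g=0$ and $y_1=\dots=y_s=0$. Thus $\Gamma\cong X$, and likewise $\Gamma\cong Y$.

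Choose coordinates so that $x_0y_0$ vanishes nowhere on $\Gamma$, and set $x_0=y_0=1$. Write $x,y$ for the columns of remaining variables and $A=k[x,y]/(f)$. Let $V,W\subset A$ be the spans of $1,x_1,\dots,x_r$ and of $1,y_1,\dots,y_s$. With a second set of variables $x',y'$ we have
$$f(x,y)-f(x',y')=M(y')(x-x')+N(x)(y-y'), \tag{5}$$
where $M=\partial f/\partial x$ and $N=\partial f/\partial y$ have entries of degree at most 1. The determinant
$$\Delta(x,y')=\det\bigl(M(y')\mid N(x)\bigr)$$
has degree at most $s$ in $x$ and at most $r$ in $y'$. Its part of bidegree $(s,r)$ is the determinant of the matrix of linear parts $(M_1(y')\mid N_1(x))$. This part is zero, because $M_1(y')x=N_1(x)y'$. Letting the primed variables refer to the second factor of $A\otimes A$, we get
$$\Delta\in V^{s-1}\otimes A+A\otimes W^{r-1}. \tag{6}$$

Define $\theta:A^*\to A$ by $\theta(\lambda)=(\lambda\otimes1)\Delta$. By (5) and Cramer's rule, each $x_i-x_i'$ and $y_j-y_j'$ kills $\Delta$ in $A\otimes A$. So $\theta$ is $A$-linear, and its image is an ideal. If this ideal vanished at a point $(p,q)\in\Gamma$, then $\Delta(x,q)$ would be zero in $A$. That contradicts Wiebe's lemma, applied to (5) with $(x',y')=(p,q)$. Hence $\theta$ is onto, and so is an isomorphism. It follows that $\phi=\theta^{-1}(1)$ is a Frobenius form, and $\Gamma$ is Gorenstein.

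If $a\in(V^{s-1})^\perp$, then $a=\theta(a\phi)$ lies in $W^{r-1}$ by (6). On the other hand,
$$\dim\,(V^{s-1})^\perp\ge\binom{r+s}{r}-\binom{r+s-1}{r}=\binom{r+s-1}{s}\ge\dim W^{r-1}.$$
Therefore $(V^{s-1})^\perp=W^{r-1}$. ∎
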